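\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{Sharp global well-posedness of the dynamical sine-Gordon model up to $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R60, 60H17}
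\keywords{Sine-Gordon model, singular SPDEs, global well-posedness, norm inflation}

\begin{document}

\begin{abstract}
For every $\beta^2<8\pi$, we determine the critical regularity of the initial data for the dynamical sine-Gordon model on $\T^2$. With positive mass, the equation is globally well-posed in $\Cs^\eta$, with bounds uniform in time, when $\eta$ exceeds
\[
\eta_c=-\min\Big\{\frac{8\pi-\beta^2}{(\beta^2-6\pi)_+},\ \frac{8\pi}{(\beta^2-4\pi)_+}\Big\},
\]
and it exhibits norm inflation when $\eta<\eta_c$. Without mass the second term is absent, so that the equation is well-posed in every $\Cs^\eta$, $\eta<0$, if and only if $\beta^2\le 6\pi$. The main tool is an estimate, valid at all orders, for the effective force in a large deterministic background.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A global theory for a singular stochastic PDE should say for which parameters solutions exist for all times, and from which initial data they can be started. The first question has been answered for several models, beginning with $\Phi^4$ \cite{MW}. For the second, the general local theories \cite{H,GIP,Kup,Duch} give sufficient conditions, which come from power counting near $t=0$ and need not be optimal.

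This paper concerns the dynamical sine-Gordon model on $\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\tag{SG}\label{SG}
\Lc u=\,:\!\sin(\beta u)\!:+\,\zeta,\qquad u(0)=u_0,\qquad \Lc:=\partial_t-\tfrac12\Delta+m^2 .
\end{equation}
Here $\zeta$ is space-time white noise, $m\ge0$, and $0<\beta<\sqrt{8\pi}$. Let $\rho$ be smooth, compactly supported, even in $x$ and of integral one. Put $\rho_\eps(t,x)=\eps^{-4}\rho(t/\eps^2,x/\eps)$ and $\zeta_\eps=\rho_\eps*\zeta$. Let $\mathsf K$ be a compactly supported kernel which differs from the fundamental solution of $\Lc$ by a smooth function. As in \cite{HS,CHS,BC}, a solution of \eqref{SG} is a limit of the solutions of
\begin{equation}\label{eq:reg}
\Lc u_\eps=C_\eps\sin(\beta u_\eps)+\zeta_\eps,\qquad u_\eps(0)=u_{0,\eps},\qquad C_\eps:=\exp\big(\tfrac{\beta^2}2\E(\mathsf K*\zeta_\eps)(0)^2\big).
\end{equation}
Write $P_t=e^{t(\Delta/2-m^2)}$ and $Z_\eps(t)=\int_0^tP_{t-s}\zeta_\eps(s)\,ds$, and define $Z$ in the same way from $\zeta$. For any distribution $u_{0,\eps}$, equation \eqref{eq:reg} has a unique global mild solution
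\begin{equation}\label{eq:ansatz}
u_\eps=P_tu_{0,\eps}+Z_\eps+w_\eps
\end{equation}
with $w_\eps$ continuous. We denote by $\Cs^\eta$ the closure of $C^\infty(\T^2)$ in $B^\eta_{\infty,\infty}$.

Local well-posedness is due to Hairer and Shen \cite{HS} for $\beta^2<16\pi/3$, and to Chandra, Hairer and Shen \cite{CHS} for $\beta^2<8\pi$ and data in $\Cs^\eta$ with
\begin{equation}\label{eq:old}
\eta>\frac{\beta^2}{8\pi}-1 .
\end{equation}
Global bounds slightly beyond $4\pi$ were obtained in \cite{CFW}. Bringmann and Cao \cite{BC} proved global well-posedness with uniform moment bounds for $\beta^2<6\pi$, essentially in the range \eqref{eq:old}. Esquivel and Schwarzfischer \cite{ES} recently proved a priori bounds for the generalized parabolic Anderson model with bounded data in the whole subcritical regime. Combined with \cite{CHS}, these extend the global theory to $\beta^2<8\pi$. We know of no result that goes beyond \eqref{eq:old} for $\beta^2\ge4\pi$.

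We show that \eqref{eq:old} is far from optimal, and we find the true threshold. With the convention $1/0=\infty$, let
\begin{equation}\label{eq:etac}
\eta_1:=-\frac{8\pi-\beta^2}{(\beta^2-6\pi)_+},\qquad
\eta_2:=-\frac{8\pi}{(\beta^2-4\pi)_+},\qquad
\eta_c:=\begin{cases}\max(\eta_1,\eta_2),&m>0,\\ \eta_1,&m=0.\end{cases}
\end{equation}

\begin{theorem}[Global well-posedness above $\eta_c$]\label{thm:gwp}
Let $0<\beta^2<8\pi$, $m\ge0$, $\eta_c<\eta<0$ and $1\le p<\infty$.
\begin{enumerate}
\item For every deterministic $u_0\in\Cs^\eta$ there is a process $u\in C([0,\infty);\Cs^\eta)$ such that $u_\eps\to u$ in $L^p(\Omega;C([0,T];\Cs^\eta))$ for all $T$, whenever the $u_{0,\eps}$ are deterministic and converge to $u_0$ in $\Cs^\eta$. The map $u_0\mapsto u$ is continuous between these spaces.
\item If $m>0$ and $\sigma>(\frac{\beta^2}{4\pi}-1)_+$, then, with $C$ independent of $u_0$ and $T\ge0$,
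\begin{equation}\label{eq:main}
\E\Big[\sup_{T\le t\le T+1}\|u(t)-P_tu_0-Z(t)\|_{L^\infty}^p\Big]^{1/p}\le C\big(1+e^{-m^2T}\|u_0\|_{\Cs^\eta}\big)^\sigma .
\end{equation}
In particular, $\E\|u(T)\|_{\Cs^\eta}^p\le(1+\iota)e^{-pm^2T}\|u_0\|_{\Cs^\eta}^p+C_\iota$ for every $\iota>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Norm inflation below $\eta_c$]\label{thm:ill}
Let $0<\beta^2<8\pi$, $m\geq0$ and $\eta\in\R$. Assume that $\eta<\eta_c$, or that $\eta=\eta_c=\eta_1$. Then there are smooth deterministic data $u_0^n\to0$ in $\Cs^\eta$ and times $t_n\to0$ such that the corresponding solutions of \eqref{SG} satisfy
\[
\Big|\int_{\T^2}u^n(t_n,x)\,dx\Big|\longrightarrow\infty\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The range of $\beta$ is that of \cite{CHS,ES}. What is new is the range of $\eta$, its optimality, and the sublinear bound \eqref{eq:main}. For $\beta^2\le6\pi$ all $\eta\in(-4,0)$ are allowed, and if also $m=0$ then $u_0$ may be any distribution. At $\beta^2=7\pi$ the threshold is $-1$, whereas \eqref{eq:old} asks for $\eta>-1/8$.
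\item For $T\ge1$, part (2) gives the estimate $\E\|u(T)\|^p_{\Cs^\eta}\le e^{-cpT}\|u_0\|^p_{\Cs^\eta}+C$ of \cite[Theorem 1.1]{BC} with any $c<m^2$.
\item Together, the theorems decide every case with $\eta<0$ except the endpoint $\eta=\eta_c$ when $m>0$ and $4\pi<\beta^2<2(1+\sqrt5)\pi$. We leave that case open.
\item The proofs do not use regularity structures or the results of \cite{CHS}. In the range \eqref{eq:old} our solution is the one constructed there, since both are limits of \eqref{eq:reg}.
\end{enumerate}
\end{remark}

We take two ideas from \cite{BC}. The first is to put a deterministic background $\theta$, here $\theta=P_tu_0$, inside the stochastic objects. The second is that averaging a pair of opposite charges then produces the resonant operator, which has the form
\[
\Res[\theta](z)=-\frac\beta2\int\mathsf k(y)\sin\big(\beta(\theta(z)-\theta(z-y))\big)\,dy .
\]
The kernel $\mathsf k$ has parabolic degree $2\delta-6$, where
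\[
\delta:=2-\frac{\beta^2}{4\pi},\qquad\text{so that}\qquad \eta_1=-\frac{2\delta}{(1-2\delta)_+},\qquad \eta_2=-\frac2{(1-\delta)_+}.
\]
This explains both thresholds. Data of amplitude $A\gg1$ and wavelength $\ell$ survive for a time $\ell^2$. Where $\nabla\theta$ is large, $\Res[\theta]$ has size $|\nabla\theta|^{-2\delta}|\nabla^2\theta|$, and it moves the solution by $\ell^{2\delta}A^{1-2\delta}$. Where $\theta$ is flat, the mass gives it a velocity of order $A$, and $\Res[\theta]$ moves the solution by $\ell^2A^{1-\delta}$. For $A=\ell^\eta$, these displacements are small exactly when $\eta>\eta_1$ and $\eta>\eta_2$, respectively.

The main task is to show that no term of higher order is worse. We use the effective force of Kupiainen \cite{Kup} and Duch \cite{Duch}. Related expansions for the sine-Gordon measure appear in \cite{GM,Meyer}, and the separation into charged and neutral terms, with a complex shift for the former, is classical \cite{DH}. The new ingredient is a pair of weights which measure the curvature of the background and the distance from its critical set, and which are reproduced by the renormalization flow. To iterate in time, we compare with solutions started from constants, an idea of \cite{ES}.

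Section \ref{sec:setup} states the main propositions and derives Theorem \ref{thm:gwp} from them. They are proved in Sections \ref{sec:stoch} and \ref{sec:rem}. Section \ref{sec:res} proves Theorem \ref{thm:ill}, and the appendices contain two elementary lemmas.

\section{Setup and main propositions}\label{sec:setup}

Functions on $\T^2$ are viewed as periodic functions on $\R^2$. For $z=(t,x)\in\R\times\R^2$ put $|z|=\max(|t|^{1/2},|x|)$, and let $B(z,r)$ be the corresponding closed ball. A multi-index $k=(k_0,k_1,k_2)$ has length $|k|=2k_0+k_1+k_2$, and $\nabla$ is the spatial gradient. We write $r_j=2^{-j}$ for $j\ge0$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Implicit constants may depend on fixed parameters. Unless indicated, they do not depend on $\eps\in(0,1]$, on scales, on base points, or on the background.

\subsection{Scale decomposition}
Let $G$ be the fundamental solution of $\Lc$ on $\R\times\R^2$. Fix a smooth $0\le\Upsilon\le1$ which is even in $x$, equals one on $B(0,\frac12)$ and is supported in $B(0,1)$. With $\Upsilon_r(t,x)=\Upsilon(t/r^2,x/r)$, set
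\[
G_{\ge j}=\Upsilon_{r_j}G,\qquad G_{<j}=G-G_{\ge j},\qquad G_j=G_{\ge j}-G_{\ge j+1}.
\]
Then $G_j$ is smooth and $|\partial^kG_j|\lesssim r_j^{-2-|k|}$. The next lemma is proved in Appendix \ref{app:frd}. Subscripts such as $\geq j$ or $[i,j)$ denote sums over the indicated scales.

\begin{lemma}[Decomposition of the noise]\label{lem:frd}
On a suitable probability space carrying $\zeta$ there are, for each $\eps$, independent smooth centered stationary Gaussian fields $\Phi_j$, $j\ge0$, on $\R\times\T^2$ with the following properties.
\begin{enumerate}
\item The covariance $\Gamma_j$ of $\Phi_j$ is even in $x$ and vanishes at distances larger than $Cr_j$. Moreover $\|\partial^k\Phi_j(z)\|_2\lesssim r_j^{-|k|}$, and $\Phi_j=0$ if $r_j<\eps$.
\item The numbers $\lambda_j:=r_j^2C_\eps\exp(-\frac{\beta^2}2\Gamma_{\ge j}(0))$ satisfy $\lambda_0\lesssim1$ and $\lambda_j\lesssim(r_j/r_i)^\delta\lambda_i$ for $i\le j$.
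\item The Gaussian field $Z_j:=Z_\eps-\Phi_{\ge j}$ satisfies $\|\partial^kZ_j(z)\|_2\lesssim r_j^{-|k|}$ for $k\ne0$ and $t\ge r_j^2$.
\item As $\eps\to0$, each $\lambda_j$ has a positive limit. The fields $\Phi_j$ and $Z_j|_{t>0}$ converge locally uniformly with all derivatives, in every $L^p(\Omega)$. Away from the origin, $\Gamma_{\ge0}$ converges to a function whose difference with $\frac1{4\pi}\int_{|t|}^\infty e^{-s-|x|^2/2s}\frac{ds}s$ extends continuously to the origin.
\end{enumerate}
\end{lemma}

Our local norms depend on an integer $K\ge4$. For complex-valued $\psi$ and $g$, let
\begin{gather*}
\|\psi\|_{j,z}=\sum_{|k|\le K}r_j^{|k|}\sup_{B(z,Kr_j)}|\partial^k\psi|,\qquad [\psi]_{j,z}=\inf_{c\in\R}\|\psi-c\|_{j,z},\\
|g|_{j,z}=\sup\big\{r_j^2|\langle g,\varphi\rangle|:\ \operatorname{supp}\varphi\subset B(z,r_j),\ \|\varphi\|_{j,z}\le r_j^{-4}\big\}.
\end{gather*}
Writing a test function as an integral of its products with bumps of width $r_j$ gives, for $i\le j$,
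\begin{equation}\label{eq:avg}
|g|_{i,z}\lesssim\Big(\frac{r_i}{r_j}\Big)^2\fint_{B(z,2r_i)}|g|_{j,z'}\,dz',\qquad
\|G_j*g\|_{j,z}\lesssim\fint_{B(z,(K+3)r_j)}|g|_{j,z'}\,dz'.
\end{equation}
By Lemma \ref{lem:frd}, Sobolev embedding and Fernique's theorem, the random variables
\begin{equation}\label{eq:tails}
[\Phi_{[i,j]}]_{j,z},\qquad [\Phi_{[i,j)}]_{j,z},\qquad [Z_j]_{j,z}\quad(\text{the last for } t\ge(K^2+1)r_j^2)
\end{equation}
have uniformly Gaussian tails.

\subsection{Effective force}
For a continuous complex field $\phi$, not necessarily periodic, let $F_j^{(n)}[\phi]$ be the coefficient of $\xi^n$ in the unique formal power series solving
\[
\mathbf F_j[\phi]=\xi\,C_\eps\sin\big(\beta(\phi+\Phi_{\ge j}+G_{\ge j}*\mathbf F_j[\phi])\big).
\]
Thus $F_j^{(n)}[\phi](z)$ is a finite sum of integrals of $\exp(i\beta\sum_{l=1}^nq_l(\phi+\Phi_{\ge j})(z_l))$, with $q_l=\pm1$, against deterministic measures on $B(z,nr_j)^n$ of total variation $O(C_\eps^nr_j^{2n-2})$. In particular it is local, entire in $\phi$, and invariant under $\phi\mapsto\phi+2\pi/\beta$. Uniqueness gives the flow equation
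\begin{equation}\label{eq:flow}
\mathbf F_j[\phi]=\mathbf F_{j+1}\big[\phi+\Phi_j+G_j*\mathbf F_j[\phi]\big].
\end{equation}

\begin{definition}[Weights]\label{def:weights}
For $\kappa\in(0,1)$ put $\nu=(1-\kappa)\min(\delta,\frac12)$ and $\mu=(1-\kappa)\min(\delta,1)$, so that
\[
\nu\le\mu\le2\nu<1,\qquad \mu<\delta .
\]
For a smooth real function $\theta$, let
\begin{gather*}
H_{j,z}=\sum_{2\le|k|\le K}r_j^{|k|}\sup_{B(z,Kr_j)}|\partial^k\theta|,\qquad
E_{j,z}=r_j^2\sup_{B(z,Kr_j)}|(\partial_t-\tfrac12\Delta)\theta|,\\
V_{j,z}=H_{j,z}+r_j|\nabla\theta(z)|,\qquad
W_{j,z}=(1+H_{j,z})^{1-2\nu}+E_{j,z}^{1-\mu},\qquad
\omega_{j,z}=\frac{1+H_{j,z}}{1+V_{j,z}}\le1 .
\end{gather*}
We write $H_{j,z}(\psi)$ for the first quantity with $\psi$ in place of $\theta$. For a functional $F$, let
\[
\Nc_{j,z}(F)=\sup_\psi e^{-K[\psi]_{j,z}}\,|F[\theta+\psi]|_{j,z},
\]
where $\psi$ ranges over all smooth complex functions.
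\end{definition}

The weights $W$ and $\omega$ increase with $K$, while $\Nc$ decreases. For entire $F$, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|D^kF[\theta+\psi](g_1,\dots,g_k)|_{j,z}\lesssim\Nc_{j,z}(F)\,e^{K[\psi]_{j,z}}\prod_{l=1}^k\|g_l\|_{j,z}.
\end{equation}

\subsection{Main results}
The first proposition is the central estimate of the paper.

\begin{proposition}[Stochastic estimates]\label{prop:stoch}
Let $n\ge1$ and $\kappa\in(0,1)$. For all large $K$ and all $p<\infty$,
\begin{equation}\label{eq:stoch}
\|\Nc_{j,z}(F_j^{(n)})\|_p\lesssim\lambda_j^n\,W_{j,z}^{\lfloor n/2\rfloor}\,\omega_{j,z}^\nu ,
\end{equation}
uniformly in $\eps$, $j$, $z$ and deterministic $\theta$. For fixed $j,z,\theta$, the functionals $F_j^{(n)}$ are Cauchy in the seminorm $\|\Nc_{j,z}(\cdot)\|_p$ as $\eps\to0$.
\end{proposition}

From now on $L:=16K^2$.

\begin{corollary}\label{cor:unif}
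Let $N\ge1$, let $\kappa,\kappa'\in(0,1)$, and let $K$ be large. Let $t_0\ge0$, and let $\theta$ be deterministic, real, periodic, and smooth for $t>t_0$. Then there is a random variable $X\ge1$, with $\|X\|_p\lesssim_p1$ for all $p$, such that
\begin{equation}\label{eq:unif}
|F_j^{(n)}[\theta+Z_j+\psi]|_{j,z}\le Xr_j^{n\delta-\kappa'}W_{j,z}^{\lfloor n/2\rfloor}e^{K[\psi]_{j,z}}
\end{equation}
for all $n\le N$, $j\geq0$, $\psi$, and $z$ with $t_0+Lr_j^2\le t\le t_0+1$.
\end{corollary}

\begin{proof}
Let $X_j(z')=\sum_{n\le N}r_j^{-n\delta}W_{j,z'}^{-\lfloor n/2\rfloor}e^{K[Z_j]_{j,z'}}\Nc_{j,z'}(F_j^{(n)})$, computed with $K-2$ in place of $K$. Its moments are bounded, by \eqref{eq:stoch} and \eqref{eq:tails}. By \eqref{eq:avg} with $i=j$ and H\"older's inequality, we may take $X=1+C\sum_jr_j^{\kappa'/2}\|X_j\|_{L^{8/\kappa'}}$, where the norm is over the points of $\R\times\T^2$ within distance $2r_j$ of the allowed $z$.
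\end{proof}

The second proposition is deterministic. Fix $a>0$, $N\ge2/a$ and a large $K$, and put $F_j=\sum_{n\le N}F_j^{(n)}$. Let $I\subset(0,\infty)$ be an interval of length $|I|\le1$, and let $h$ be smooth and real on $I\times\T^2$. We consider the solution $v$ of
\begin{equation}\label{eq:local}
v=G*f,\qquad f=\mathbf 1_I\,C_\eps\sin\big(\beta(h+Z_\eps+v)\big).
\end{equation}
Set $h_j=h+Z_j$ and $I_j=\{(t,x):t\in I,\ \operatorname{dist}(t,\partial I)\ge Lr_j^2\}$.

\begin{definition}\label{def:adm}
Let $j_0\ge0$, $0<b\le1$ and $b_j=2^{-a(j-j_0)}b$. We call $h$ \emph{$(I,j_0,b)$-admissible} if $b^N|I|\le r_{j_0}^2$ and
\[
|F_j^{(n)}[h_j+\psi]|_{j,z}\le b_j^n\,e^{K[\psi]_{j,z}}\qquad\text{for all }j\ge j_0,\ n\le N,\ z\in I_j\text{ and }\psi.
\]
\end{definition}

\begin{proposition}[Remainder estimate]\label{prop:rem}
There is $c>0$ with the following property. If $r_{j_0}^2\ge|I|$ and $h$ is $(I,j_0,b)$-admissible with $b\le c$, then $\|v\|_{L^\infty}\le1$. If a second pair $(\eps',h')$ satisfies the same hypothesis, and primes denote the associated objects, then
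\begin{equation}\label{eq:stab}
\|v-v'\|_{L^\infty}\lesssim\sum_{j\ge j_0}(j+1)\min(b_j,r_j^{-2}d_j),
\end{equation}
where $d_j=\sup\{|F_j[h_j+\psi]-F_j'[h_j'+\psi]|_{j,z}:z\in I_j,\ [\psi]_{j,z}\le1\}$.
\end{proposition}

The assumption $\eta>\eta_c$ enters only in the following step.

\begin{proposition}[Iteration estimate]\label{prop:iter}
Let $\eta_c<\eta<0$ and $(1-\delta)_+<\sigma<1$. One can choose $\kappa,a,N,K$ and constants $Q,C_1\ge1$ so that the following holds. Let $u_0\in\Cs^\eta$, $\theta=P_tu_0$, $k\in\mathbb N_0$ and $A_k=e^{-m^2k}\|u_0\|_{\Cs^\eta}$. Let $X_k$ be the random variable of Corollary \ref{cor:unif} with $t_0=k$ and $\kappa'=a$. Given $M\geq1$, suppose that the integer $J$ satisfies
\begin{equation}\label{eq:J}
J\ge C_MX_k^{C_1}(1+A_k)^\sigma ,
\end{equation}
with $C_M$ large, and put $t_i=k+(i/J)^Q$. Then the hypothesis of Proposition \ref{prop:rem} holds on each interval $I=(t_i,t_{i+1})$, $0\le i<J$, for every
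\[
h=\theta+P_{t-t_i}(c_0+g)\qquad\text{with}\qquad c_0\in\R,\quad |c_0||I|+\|g\|_{L^\infty}\le M .
\]
\end{proposition}

\begin{proof}
Let $j_0$ be the largest index with $r_{j_0}^2\ge|I|$. For $z\in I_j$ put $\tau=t-k$ and $y=r_j^2/\tau$. Heat kernel bounds and the identity $(\partial_t-\frac12\Delta)\theta=-m^2\theta$ give
\[
H_{j,z}\lesssim A_ky\tau^{\eta/2},\qquad E_{j,z}\lesssim m^2A_ky\tau^{1+\eta/2}.
\]
Therefore
\[
r_j^{2\delta}W_{j,z}\lesssim y^\delta\Big(\tau^\delta+(A_ky)^{1-2\nu}\tau^{\delta+(1-2\nu)\eta/2}+(m^2A_ky)^{1-\mu}\tau^{\delta+(1-\mu)(1+\eta/2)}\Big).
\]
For small $\kappa$, the second power of $\tau$ is positive because $\eta>\eta_1$. If $m>0$, the third is positive because $\eta>\eta_2$. Hence, for some $\alpha>0$,
\[
r_j^{2\delta}W_{j,z}\lesssim\tau^\alpha y^\delta(1+A_ky)^{1-\mu}.
\]
Since $\sigma>(1-\delta)_+$, we can choose $\kappa$ and then $a$ so that also $2a<\min(\alpha,\delta)$ and
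\begin{equation}\label{eq:sigma}
\sigma(\delta-2a)\ge(1-\sigma)(1-\mu).
\end{equation}
Let $Q=1+3/(\alpha-2a)$. We have $y\le(t-t_i)/\tau\le Q/(i+1)$ and $\tau^{1/Q}\le(i+1)/J$, so $y\tau^{1/Q}\le Q/J$. It follows that
\[
r_j^{2\delta-2a}W_{j,z}\lesssim r_j^{2a}\,\tau^{\alpha-2a}y^{\delta-2a}(1+A_ky)^{1-\mu}\lesssim r_j^{2a}\,J^{-(\delta-2a)}(1+A_k/J)^{1-\mu}.
\]
Moreover $[h-\theta]_{j,z}\lesssim M$ on $I_j$. By \eqref{eq:unif}, the bound in Definition \ref{def:adm} holds with
\[
b^2=Ce^{CM}X_k^2J^{-(\delta-2a)}(1+A_k/J)^{1-\mu}.
\]
By \eqref{eq:sigma}, condition \eqref{eq:J} with $C_1=2/(\delta-2a)$ implies $b\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
We may assume $\sigma<1$.

\emph{Step 1: bounds uniform in $\eps$.} Let $w$ be the remainder in \eqref{eq:ansatz} for the datum $u_0$. It solves $\Lc w=C_\eps\sin(\beta(\theta+Z_\eps+w))$. The right side is bounded and Lipschitz in $w$, so the comparison principle applies. Fix $\iota\in(0,1)$, and put
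\[
y_k=\|w(k)\|_{L^\infty},\qquad M=Q(1+1/\iota),\qquad J=\big\lceil\iota y_k+C_MX_k^{C_1}(1+A_k)^\sigma\big\rceil .
\]
Each step has length at most $Q/J$, so every constant with $|c_0|\le y_k+J$ is allowed in Proposition \ref{prop:iter}. The solution started from $c_0$ at time $t_i$ therefore stays within distance $1$ of $e^{-m^2(t-t_i)}c_0$ until time $t_{i+1}$. Comparing successively with $c_0=\pm\|w(t_i)\|_{L^\infty}$, we obtain
\[
\|w(t)\|_{L^\infty}\le e^{-m^2(t-k)}y_k+J,\qquad k\le t\le k+1 .
\]
In particular,
\[
\|y_{k+1}\|_p\le(e^{-m^2}+\iota)\|y_k\|_p+C(1+A_k)^\sigma,\qquad y_0=0 .
\]
For every $m\geq0$ this bounds all moments of $\sup_{t\le T}\|w(t)\|_{L^\infty}$. If $m>0$, choose $\iota$ with $e^{-m^2}+\iota<e^{-\sigma m^2}$. Then $\|y_k\|_p\lesssim(1+A_k)^\sigma$, which gives \eqref{eq:main} for $w$, uniformly in $\eps$.

\emph{Step 2: convergence.} Let $(\eps,u_0)$ and $(\eps',u_0')$ both tend to $(0,\bar u_0)$ in $\R\times\Cs^\eta$. We claim that $\sup_{t\le T}\|w-w'\|_{L^\infty}\to0$ in probability. By Step 1, we can fix deterministic $M$ and $J$ so that, on an event of probability as close to one as we wish, $w$ and $w'$ are bounded by $M$ on $[0,T+1]$ and \eqref{eq:J} holds for both and for all $k\le T$. We work on this event.

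Suppose that $\|w(t_i)-w'(t_i)\|_{L^\infty}\to0$ in probability. Apply \eqref{eq:stab} with $b=c$ on the next step, with $h=\theta+P_{t-t_i}w(t_i)$ and the analogous $h'$. For fixed $j$, Lemma \ref{lem:frd}(4) gives $\sup_{z\in I_j}\|h_j-h_j'\|_{j,z}\to0$ in probability, while $\sup_{z\in I_j}[h_j-P_t\bar u_0]_{j,z}$ is bounded in probability. The Cauchy property in Proposition \ref{prop:stoch} for the background $P_t\bar u_0$ holds uniformly in $z\in I_j$, by \eqref{eq:avg} and dominated convergence. Together with \eqref{eq:cauchy}, this gives $d_j\to0$ in probability. Hence the right side of \eqref{eq:stab} tends to zero, and the claim follows after finitely many steps.

By Step 1 the convergence holds in $L^p(\Omega)$. It is joint in $\eps$ and the datum, so it gives both the existence of the limit and its continuity in $u_0$. It is standard that $Z_\eps\to Z$ in $L^p(\Omega;C([0,T];\Cs^\eta))$, and that $\sup_T\E\|Z(T)\|^p_{\Cs^\eta}<\infty$ when $m>0$. The last assertion of the theorem follows from \eqref{eq:main}, the bound $\|P_Tu_0\|_{\Cs^\eta}\le e^{-m^2T}\|u_0\|_{\Cs^\eta}$, and Young's inequality.
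\end{proof}

\section{Stochastic estimates}\label{sec:stoch}

In this section $K$ is increased finitely many times, by amounts that do not depend on $p$. The first lemma, proved in Appendix \ref{app:weights}, describes how the weights change with the scale.

\begin{lemma}[Comparison of weights]\label{lem:weights}
Let $i\le j$, $s=r_j/r_i$ and $z'\in B(z,Cr_i)$. With a larger value of $K$ on the right sides,
\begin{equation}\label{eq:w1}
W_{j,z'}\le W_{i,z},\qquad\omega_{j,z'}\lesssim s^{-1}\omega_{i,z},\qquad[\psi]_{j,z'}\le[\psi]_{i,z},\qquad H_{j,z'}(\psi)\le s^2[\psi]_{i,z},
\end{equation}
and
\begin{equation}\label{eq:w2}
\fint_{B(z,2r_i)}W_{j,z'}\,\omega_{j,z'}^{2\nu}\min(1,H_{j,z'})\,dz'\lesssim s^{2-2\mu}\,W_{i,z}\,\omega_{i,z}^{2\nu}.
\end{equation}
\end{lemma}

The second lemma uses analyticity to move the supremum over fields inside the expectation.

\begin{lemma}\label{lem:sup}
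Let $F$ be a random functional which is entire for the uniform norm and invariant under $\phi\mapsto\phi+2\pi/\beta$. Suppose that $F[\phi]$ on $B(z,2r_i)$ depends only on the restriction of $\phi$ to $B(z,Kr_i)$. Suppose also that
\[
\|r_i^2\langle F[\theta+\psi],\varphi\rangle\|_p\le\mathcal B\,e^{K[\psi]_{i,z}}
\]
for all deterministic $\psi$ and all deterministic $\varphi$ supported in $B(z,2r_i)$ with $\|\varphi\|_{i,z}\le r_i^{-4}$. Then $\|\Nc_{i,z}(F)\|_p\lesssim\mathcal B$ with a larger parameter $K'=K'(K,\beta)$.
\end{lemma}

\begin{proof}
Rescale so that $r_i=1$. Let $M\ge1$ be an integer, and let $[\psi]\le M$ for the parameter $K'$. By periodicity we may assume $\|\psi\|\lesssim M$. Multiply $\psi$ by a cutoff and expand it in a Fourier series. If $K'\ge2K+16$, we obtain on $B(z,K)$
\[
\psi=\sum_{l\in\Z^3}c_le_l,\qquad|c_l|\le CM\langle l\rangle^{-8},
\]
where the $e_l$ are fixed functions of norm one for the parameter $K$, and $C=C(K,\beta)$.

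On the polydisc with radii $R_l=2CM\langle l\rangle^{-4}$ we have $\|\sum c_le_l\|\le C'M$. For fixed $\varphi$, Cauchy's formula and Minkowski's inequality show that the coefficient of $\prod c_l^{\alpha_l}$ in $\langle F[\theta+\sum c_le_l],\varphi\rangle$ has $L^p$ norm at most $\mathcal Be^{KC'M}\prod R_l^{-\alpha_l}$. We sum the Taylor series, first for finitely many $l$, and obtain
\[
\Big\|\sup_{[\psi]\le M}|\langle F[\theta+\psi],\varphi\rangle|\Big\|_p\le\mathcal Be^{KC'M}\prod_l\big(1-\tfrac12\langle l\rangle^{-4}\big)^{-1}\lesssim\mathcal Be^{KC'M}.
\]
In the same way, every test function for $K'$ is a sum $\sum d_l\varphi_l$ with $|d_l|\lesssim\langle l\rangle^{-4}$, where the $\varphi_l$ are fixed functions allowed in the hypothesis. So the supremum over $\varphi$ can be included. Finally, take $K'>KC'$ and sum over $M$ with weights $e^{-K'(M-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stoch}]
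We argue by induction on $n$, for all $p\geq2$ at once. The coefficient of $\xi^n$ in \eqref{eq:flow} is
\begin{equation}\label{eq:flown}
F_j^{(n)}[\phi]=F_{j+1}^{(n)}[\phi+\Phi_j]+S_j[\phi],
\end{equation}
where
\[
S_j[\phi]=\sum_{k=1}^{n-1}\frac1{k!}\sum_{\substack{n_0+\dots+n_k=n\\ n_0,\dots,n_k\geq1}}D^kF_{j+1}^{(n_0)}[\phi+\Phi_j]\big(G_j*F_j^{(n_1)}[\phi],\dots,G_j*F_j^{(n_k)}[\phi]\big).
\]
Every summand contains at least two factors of lower order. The induction hypothesis, \eqref{eq:avg}, \eqref{eq:tails}, \eqref{eq:cauchy}, \eqref{eq:w1} and H\"older's inequality give
\begin{equation}\label{eq:source}
\|\Nc_{j,z}(S_j)\|_p\lesssim\lambda_j^nW_{j,z}^{d}\,\omega_{j,z}^{2\nu},\qquad d=\begin{cases}0,&n=2,\\ \lfloor n/2\rfloor,&n\ne2.\end{cases}
\end{equation}
Let $\bar F_j$ be the deterministic functional $\phi\mapsto\E F_j^{(n)}[\phi]$. In Steps 1--3 we show
\begin{equation}\label{eq:mean}
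\Nc_{i,z}(\bar F_i)\lesssim\lambda_i^nW_{i,z}^{\lfloor n/2\rfloor}\omega_{i,z}^\nu .
\end{equation}
Throughout, $s=r_j/r_i$.

\emph{Step 1: the mean for $n=1$.} Here $\bar F_i[\phi]=r_i^{-2}\lambda_i\sin(\beta\phi)$. Factor $e^{\pm i\beta\nabla\theta(z)\cdot x}$ out of $e^{\pm i\beta(\theta+\psi)}$ and integrate by parts at most once. This gives
\[
\Nc_{i,z}(\bar F_i)\lesssim\lambda_i\min\Big(1,\frac{1+H_{i,z}}{r_i|\nabla\theta(z)|}\Big)\lesssim\lambda_i\,\omega_{i,z}.
\]

\emph{Step 2: charged terms for $n\ge2$.} For fixed $\eps$ we have $F_j^{(n)}=O(r_j^2)$ as $j\to\infty$. Hence \eqref{eq:flown} gives
\[
\bar F_i=\sum_{j\ge i}\ \sum_{|q|\le n}U_{i,j}^q,\qquad U_{i,j}^q[\phi]=\E\,\bar S_j^q[\phi+\Phi_{[i,j)}],\qquad\bar S_j^q[\phi]=\fint_0^{2\pi/\beta}e^{-i\beta qc}\,\E S_j[\phi+c]\,dc .
\]
Only $q\equiv n \pmod 2$ occurs. The functional $\bar S_j^q$ obeys \eqref{eq:source}, and $\bar S_j^q[\phi+c]=e^{i\beta qc}\bar S_j^q[\phi]$ for $c\in\mathbb C$. Write $\Psi=\Phi_{[i,j)}$ and $\Gamma=\Gamma_{[i,j)}$. For any $z'$,
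\[
U_{i,j}^q[\phi]=e^{-\beta^2q^2\Gamma(0)/2}\,\E\,\bar S_j^q\big[\phi+\Psi-\Psi(z')+i\beta q\,(\Gamma(\cdot-z')-\Gamma(0))\big].
\]
This is the Cameron--Martin formula, and it can be checked directly on the exponentials that make up $\bar S_j^q$. Since $\|\Gamma(\cdot-z')-\Gamma(0)\|_{j,z'}\lesssim\sum_{l<j}r_j/r_l\lesssim1$, we deduce from \eqref{eq:tails} that
\begin{equation}\label{eq:U}
\Nc_{j,z'}(U_{i,j}^q)\lesssim e^{-\beta^2q^2\Gamma(0)/2}\lambda_j^nW_{j,z'}^d\,\omega_{j,z'}^{2\nu}.
\end{equation}
By definition, $s^{-2}e^{-\beta^2\Gamma(0)/2}=\lambda_i/\lambda_j$. For $q\ne0$, \eqref{eq:avg} and \eqref{eq:w1} therefore give
\begin{equation}\label{eq:charged}
\Nc_{i,z}(U_{i,j}^q)\lesssim\lambda_i\lambda_j^{n-1}s^{-\nu}W_{i,z}^d\omega_{i,z}^\nu\lesssim s^{(n-1)\delta-\nu}\lambda_i^nW_{i,z}^d\omega_{i,z}^\nu .
\end{equation}
This is summable over $j$, as $\nu<\delta$.

\emph{Step 3: neutral terms.} Now $n$ is even. The functional $U=U_{i,j}^0$ is odd, is unchanged by adding constants, and commutes with translations and with $x\mapsto-x$. For $\mathsf a(x)=c+\mathsf p\cdot x$, with complex $c$ and $\mathsf p$, it follows that
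\[
U[\mathsf a](z)=U[\mathsf p\cdot x](0)=U[-\mathsf p\cdot x](0)=-U[\mathsf p\cdot x](0),\qquad\text{so}\qquad U[\mathsf a]=0 .
\]
Let $\phi=\theta+\psi$, and let $\mathsf a$ be its first-order spatial Taylor polynomial at $z'$. Then $\|\phi-\mathsf a\|_{j,z'}\lesssim\mathsf h:=H_{j,z'}+H_{j,z'}(\psi)$. If $\mathsf h\le1$, the function $\xi\mapsto U[\phi+(\xi-1)(\phi-\mathsf a)]$ vanishes at $0$ and is controlled by \eqref{eq:U} on $|\xi|\le1/\mathsf h$. By the Schwarz lemma in that case, and by \eqref{eq:U} directly otherwise,
\[
|U[\theta+\psi]|_{j,z'}\lesssim e^{K[\psi]_{j,z'}}\lambda_j^nW_{j,z'}^{n/2}\omega_{j,z'}^{2\nu}\big(\min(1,H_{j,z'})+H_{j,z'}(\psi)\big).
\]
We insert this in \eqref{eq:avg}, and use \eqref{eq:w2} for the first summand and \eqref{eq:w1} for the remaining factors and for the second summand. The result is
\[
\Nc_{i,z}(U_{i,j}^0)\lesssim(s^{-2\mu}+s^{-\nu})\lambda_j^nW_{i,z}^{n/2}\omega_{i,z}^\nu\lesssim s^{n\delta-2\mu}\lambda_i^nW_{i,z}^{n/2}\omega_{i,z}^\nu .
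\]
This is summable because $\mu<\delta$, and \eqref{eq:mean} follows.

\emph{Step 4: fluctuations.} For $n\geq 1$, let
\begin{equation}\label{eq:Y}
Y_j[\phi]=S_j[\phi]+\bar F_{j+1}[\phi+\Phi_j]-\bar F_j[\phi].
\end{equation}
By \eqref{eq:flown}, $Y_j[\phi]$ is centered for deterministic $\phi$, and
\begin{equation}\label{eq:fluct}
F_i^{(n)}[\phi]-\bar F_i[\phi]=\sum_{j\ge i}Y_j[\phi+\Phi_{[i,j)}].
\end{equation}
The sum is finite for fixed $\eps$. By \eqref{eq:source} and \eqref{eq:mean}, $\|\Nc_{j,z'}(Y_j)\|_p\lesssim\lambda_j^nW_{j,z'}^{\lfloor n/2\rfloor}\omega_{j,z'}^\nu$.

Let $\psi$ and $\varphi$ be as in the hypothesis of Lemma \ref{lem:sup}. A partition of unity gives $\varphi=Cs^4\sum_{z'}\varphi_{z'}$, where the $\varphi_{z'}$ are $O(s^{-4})$ test functions at scale $r_j$, centered on a grid. Condition on $\Phi_{[i,j)}$. The variables $\langle Y_j[\theta+\psi+\Phi_{[i,j)}],\varphi_{z'}\rangle$ are then centered, and each depends only on $(\Phi_l)_{l\ge j}$ in $B(z',Cr_j)$. By Lemma \ref{lem:frd}(1), they split into boundedly many families of independent variables. The Marcinkiewicz--Zygmund inequality and \eqref{eq:tails} give
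\[
\|r_i^2\langle Y_j[\theta+\psi+\Phi_{[i,j)}],\varphi\rangle\|_p\lesssim r_i^2\,s^4\,s^{-2}\,r_j^{-2}\,e^{K[\psi]_{i,z}}\max_{z'}\|\Nc_{j,z'}(Y_j)\|_{2p}.
\]
The prefactor equals one. By Lemma \ref{lem:sup},
\begin{equation}\label{eq:clt}
\|\Nc_{i,z}(Y_j[\,\cdot+\Phi_{[i,j)}])\|_p\lesssim\sup_{z'\in B(z,3r_i)}\|\Nc_{j,z'}(Y_j)\|_{2p}.
\end{equation}
By \eqref{eq:w1} this is $\lesssim s^{n\delta-\nu}\lambda_i^nW_{i,z}^{\lfloor n/2\rfloor}\omega_{i,z}^\nu$. Summing over $j$ proves \eqref{eq:stoch}.

\emph{Step 5: the limit $\eps\to0$.} The Cauchy property follows by the same induction. Since $\lambda_j$ and $\Phi_j$ converge, the induction hypothesis and \eqref{eq:cauchy} show that each $S_j$ is Cauchy. Hence so is each $U_{i,j}^q$. The bounds of Steps 2 and 3 are summable uniformly in $\eps$, so $\bar F_i$ is Cauchy; for $n=1$ this is immediate. Then each term of \eqref{eq:fluct} is Cauchy, and that series is also summable uniformly in $\eps$.
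\end{proof}

\section{Remainder bound}\label{sec:rem}

We use the notation of \eqref{eq:local} and write $I=(t_0,t_0+T)$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$, and put
\[
\chi_j(t)=\chi\Big(\frac{t-t_0}{Lr_j^2}\Big)\chi\Big(\frac{t_0+T-t}{Lr_j^2}\Big).
\]
We approximate $f$ by the effective force at scale $r_j$ only where $\chi_j\neq0$, since there the background is smooth at that scale. The remainders are
\[
R_j=f-\chi_jF_j[h_j+\psi_j],\qquad\psi_j=G_{<j}*f .
\]
The error near $\partial I$ is harmless if we integrate in time. So let
\[
|g|_{j,\infty}=\sup_z|g|_{j,z},\qquad|g|_{j,1}=r_j^{-2}\int\sup_x|g|_{j,(t,x)}\,dt,
\]
and let $\|\psi\|_j=\sup_z\|\psi\|_{j,z}$ and $[\psi]_j=\sup_z[\psi]_{j,z}$. For $i\le j$ and bounded $g$ supported in $\bar I\times\R^2$,
\begin{gather}
|g|_{i,\infty}+|g|_{i,1}\lesssim|g|_{j,1}\lesssim\|g\|_{L^1_tL^\infty_x},\qquad\|G_j*g\|_j\lesssim|g|_{j,\infty},\label{eq:n1}\\
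\|G_{<j}*g\|_j\lesssim|g|_{j,1},\qquad[G_{<j}*g]_j\lesssim(1+\sqrt T/r_j)|g|_{j,\infty}\quad\text{for real }g.\label{eq:n2}
\end{gather}
Indeed, \eqref{eq:n1} follows from \eqref{eq:avg}. The same decomposition into bumps gives \eqref{eq:n2}, since
\[
r_j^{|k|}\int_{\R^2}\|\partial^kG_{<j}\|_{j,(t,x)}\,dx\lesssim(1+|t|^{1/2}/r_j)^{-|k|}.
\]
Finally, define
\[
\Ec_j(\psi,R)=\chi_{j+1}F_{j+1}\big[h_{j+1}+\psi+G_j*(\chi_jF_j[h_j+\psi]+R)\big]-\chi_jF_j[h_j+\psi].
\]
Since $\psi_{j+1}=\psi_j+G_j*f$, we have $R_j-R_{j+1}=\Ec_j(\psi_j,R_j)$. For fixed $\eps$, $F_j[h_j+\psi_j]=f+O(r_j^2)$ on the support of $\chi_j$. Thus $\|R_j\|_{L^1_tL^\infty_x}\lesssim_\eps r_j^2$, and
\begin{equation}\label{eq:tele}
R_j=\sum_{i\ge j}\Ec_i(\psi_i,R_i).
\end{equation}

\begin{lemma}[Error at one scale]\label{lem:one}
Let $h$ be $(I,j_0,b)$-admissible and $j\ge j_0$. If $\psi$ and $R$ are complex-valued with $[\psi]_j+|R|_{j,1}\le10$, then
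\[
|\chi_jF_j[h_j+\psi]|_{j,\infty}+|\Ec_j(\psi,R)|_{j,1}\lesssim b_j .
\]
\end{lemma}

\begin{proof}
Admissibility and \eqref{eq:n1} bound the first term, and then give $|\Ec_j|_{j,\infty}\lesssim b_j$. So times within $Cr_j^2$ of $\partial I$ contribute $O(b_j)$ to $|\Ec_j|_{j,1}$. At the other times in $I$, all the cutoffs involved equal one. For such $z$, put $F_j^\xi=\sum_{n\le N}\xi^nF_j^{(n)}$ and
\[
\Psi(\xi)=F_{j+1}^\xi\big[h_{j+1}+\psi+G_j*F_j^\xi[h_j+\psi]\big]-F_j^\xi[h_j+\psi].
\]
By \eqref{eq:flow}, $\Psi(\xi)=O(\xi^{N+1})$ at $\xi=0$. By admissibility, $|\Psi(\xi)|_{j,z}\lesssim1$ for $|\xi|\le1/b_j$. Hence $|\Psi(1)|_{j,z}\lesssim b_j^{N+1}$. Restoring $R$ by \eqref{eq:cauchy} and \eqref{eq:avg}, we get
\[
|\Ec_j(\psi,R)|_{j,z}\lesssim b_j^{N+1}+b_j\fint_{B(z,Cr_j)}|R|_{j,z'}\,dz'.
\]
This contributes $\lesssim Tr_j^{-2}b_j^{N+1}+b_j|R|_{j,1}$. Finally $Tr_j^{-2}b_j^N\le1$, because $Na\ge2$ and $b^NT\le r_{j_0}^2$.
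\end{proof}

The next lemma allows $r_{j_0}^2\ll T$, which will be needed in Section \ref{sec:res}.

\begin{lemma}\label{lem:boot}
There is $c>0$ such that the following holds. Let $h$ be $(I,j_0,b)$-admissible with $b\le c$, and suppose that
\begin{equation}\label{eq:top}
|F_{j_0}[h_{j_0}+\psi]|_{j_0,z}\le c\,r_{j_0}/\sqrt T\qquad\text{whenever }z\in I_{j_0}\text{ and }[\psi]_{j_0,z}\le1 .
\end{equation}
Then $[\psi_j]_j+|R_j|_{j,1}\le1$ and $|R_j|_{j,1}+|f|_{j,\infty}\lesssim b_j$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
The hypotheses persist when $T$ is decreased. The quantity $\mathsf x(T)=\sup_{j\ge j_0}([\psi_j]_j+|R_j|_{j,1})$ is continuous in $T$ and tends to zero with $T$. Indeed, $[\psi_j]_j$ is Lipschitz in $T$ uniformly in $j$ by \eqref{eq:n2}, and $|R_j|_{j,1}$ is continuous and $\lesssim_\eps\min(r_j^2,T)$.

Suppose $\mathsf x(T)\le1$. Then \eqref{eq:tele}, \eqref{eq:n1} and Lemma \ref{lem:one} give $|R_j|_{j,1}+|f|_{j,\infty}\lesssim b_j$. Moreover,
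\begin{equation}\label{eq:psi}
\psi_j=G_{<j_0}*\big(\chi_{j_0}F_{j_0}[h_{j_0}+\psi_{j_0}]\big)+G_{<j_0}*R_{j_0}+\sum_{j_0\le i<j}G_i*f .
\end{equation}
By \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:top}, $[\psi_j]_j\lesssim c$. For small $c$ we conclude that $\mathsf x(T)\le\frac12$, and the lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Since $r_{j_0}^2\ge T$, the set $I_{j_0}$ is empty and $\chi_{j_0}=0$. So Lemma \ref{lem:boot} applies, and letting $j\to\infty$ in \eqref{eq:psi} gives $\|v\|_{L^\infty}\lesssim b$.

For \eqref{eq:stab}, let $\mathsf d=\sup_{j\geq j_0}(\|\psi_j-\psi_j'\|_j+|R_j-R_j'|_{j,1})$, which is finite. By Lemma \ref{lem:one} and Cauchy's estimate,
\[
|\Ec_j(\psi_j,R_j)-\Ec_j(\psi_j',R_j')|_{j,1}\lesssim b_j\mathsf d .
\]
The difference $\Ec_j(\psi_j',R_j')-\Ec_j'(\psi_j',R_j')$ is $O(b_j)$ in $|\cdot|_{j,1}$. It is also $O(d_j+d_{j+1})$ in $|\cdot|_{j,\infty}$, because the argument of $F_{j+1}$ in its first term is $h_{j+1}+\psi_{j+1}'+O(d_j)$. Estimating $\chi_jF_j$ in the same way and using \eqref{eq:tele}, we get
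\[
|R_j-R_j'|_{j,1}+|f-f'|_{j,\infty}\lesssim b_j\mathsf d+\sum_{i\ge j}\min(b_i,r_i^{-2}d_i).
\]
By \eqref{eq:psi}, $\mathsf d\lesssim b\,\mathsf d+\sum_i(i+1)\min(b_i,r_i^{-2}d_i)$. For small $c$ the first term is absorbed, and $\|v-v'\|_{L^\infty}\le\mathsf d$.
\end{proof}

\section{The resonant operator and norm inflation}\label{sec:res}

Theorem \ref{thm:ill} is vacuous unless $\delta<1$, which we now assume. We write $y=(y_0,\bar y)\in\R\times\R^2$.

\subsection{Reduction to the resonant operator}
We have
\[
F_j^{(2)}[\phi]=\beta C_\eps^2\cos(\beta(\phi+\Phi_{\ge j}))\;G_{\ge j}*\sin(\beta(\phi+\Phi_{\ge j})).
\]
The neutral part of its expectation is a version of the operator introduced in \cite{BC}:
\[
\Res_j[\phi](z)=-\frac\beta2\int G_{\ge j}(y)\Jc_j(y)\sin\big(\beta(\phi(z)-\phi(z-y))\big)\,dy,\qquad\Jc_j=r_j^{-4}\lambda_j^2e^{\beta^2\Gamma_{\ge j}} .
\]
Let $\Res_{j,l}$ be the part with $G_l$ in place of $G_{\ge j}$. For $l\ge j$,
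\begin{equation}\label{eq:Jl}
\Jc_j=r_l^{-4}\lambda_l^2\exp\big(\beta^2(\Gamma_{\ge l}+\Gamma_{[j,l)}-\Gamma_{[j,l)}(0))\big).
\end{equation}
On the support of $G_l$, only boundedly many terms of $\Gamma_{\ge l}$ are nonzero. Hence the kernel $G_l\Jc_j$, which is even in $\bar y$, satisfies
\begin{equation}\label{eq:kernel}
|\partial^k(G_l\Jc_j)|\lesssim r_l^{2\delta-6-|k|}.
\end{equation}

\begin{lemma}\label{lem:res}
For large $K$,
\begin{align}
|\Res_{j,l}[\theta](z)|&\lesssim r_l^{2\delta-2}H_{l,z}\,(1+r_l|\nabla\theta(z)|)^{-1},\label{eq:r1}\\
|\Res_j[\theta]|_{j,z}&\lesssim r_j^{2\delta}W_{j,z},\label{eq:r2}\\
|\Res_j[\theta+\psi](z)-\Res_j[\theta](z)|&\lesssim r_j^{2\delta-2}W_{j,z}^{1/2}[\psi]_{j,z}e^{K[\psi]_{j,z}},\label{eq:r3}\\
\|\Nc_{j,z}(F_j^{(2)}-\Res_j[\theta])\|_p&\lesssim r_j^{2\delta}W_{j,z}^{1/2}.\label{eq:r4}
\end{align}
In \eqref{eq:r4}, $\Res_j[\theta]$ is regarded as a constant functional.
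\end{lemma}

\begin{proof}
Write $\theta(z)-\theta(z-y)=\nabla\theta(z)\cdot\bar y+\mathsf q(y)$, so that $|\mathsf q|+r_l|\nabla\mathsf q|\lesssim H_{l,z}$ for $|y|\le r_l$. By evenness,
\begin{equation}\label{eq:q}
\Res_{j,l}[\theta](z)=-\frac\beta2\operatorname{Im}\int G_l\Jc_j\,e^{i\beta\nabla\theta(z)\cdot\bar y}\,(e^{i\beta\mathsf q}-1)\,dy .
\end{equation}
Integrating by parts at most once gives \eqref{eq:r1}. The bound \eqref{eq:r2} is Step 3 of Section \ref{sec:stoch} for $n=2$.

For \eqref{eq:r3}, split $\phi(z)-\phi(z-y)$ into its odd and even parts $o_\phi,e_\phi$ with respect to $\bar y$. The sine may be replaced by $\cos(\beta o_\phi)\sin(\beta e_\phi)$. For $|y|\le r_l=sr_j$,
\[
|o_\psi|\lesssim s[\psi]_{j,z},\qquad|e_\psi|\lesssim s^2[\psi]_{j,z},\qquad|\sin(\beta e_\theta)|\lesssim(s^2H_{j,z})^{1/2-\nu}.
\]
So scale $l$ contributes at most $s^{2\delta-2\nu}$ times the right side of \eqref{eq:r3}, and we can sum.

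By \eqref{eq:r3} and by \eqref{eq:charged} with $d=0$, the mean $\bar F_j$ of $F_j^{(2)}$ satisfies \eqref{eq:r4}. The functional $Y_j$ in \eqref{eq:Y} is obtained by centering $S_j[\phi]+\bar F_{j+1}[\phi+\Phi_j]-\Res_{j+1}[\theta]$. Therefore $\|\Nc_{j,z}(Y_j)\|_p\lesssim r_j^{2\delta}W_{j,z}^{1/2}$. Now \eqref{eq:fluct} and \eqref{eq:clt} give \eqref{eq:r4}.
\end{proof}

Consider a family of mean-zero data, indexed by dyadic $\ell\to0$, such that
\begin{equation}\label{eq:data}
\|\nabla^ku_0\|_{L^\infty}\lesssim_kA\ell^{-k}\quad(k\ge0),\qquad1\le A\le\ell^{-C_0}.
\end{equation}
Put $\theta=P_tu_0$ and
\[
\Lambda_1=\ell^{2\delta}A^{(1-2\delta)_+},\qquad\Lambda_2=\mathbf 1_{m>0}\,\ell^2A^{1-\delta}.
\]
For $r_j=s\ell\le\ell$ and $t\geq Lr_j^2$ we have $H_{j,z}\lesssim As^2$ and $E_{j,z}\lesssim m^2Ar_j^2$. Hence
\begin{equation}\label{eq:Wbound}
r_j^{2\delta}W_{j,z}\lesssim\ell^{-C_0\kappa}\big(r_j^{2\delta}+\mathbf 1_{\delta<1/2}\Lambda_1s^{2-2\delta}+\Lambda_2s^2\big).
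\end{equation}
Fix $\tau>0$ and $0<\vartheta\le\delta/4$. Let $T=\tau\ell^2$ and $I=(0,T)$, and choose $j_0$ with $r_{j_0}\asymp\ell^{1+\vartheta}$. Set
\[
\mathcal D_\eps=\int_0^T\chi_{j_0}(t)e^{-m^2(T-t)}\fint_{\T^2}\Res_{j_0}[\theta](t,x)\,dx\,dt .
\]
By Lemma \ref{lem:frd}(4) and \eqref{eq:r1}, this number has a limit $\mathcal D$ as $\eps\to0$.

\begin{proposition}\label{prop:reduce}
There is $\kappa_0=\kappa_0(\delta,\vartheta,C_0)>0$ such that, if $\Lambda_1+\Lambda_2\lesssim\ell^{-\kappa_0}$ and $K$ is large, then $\fint u(T,x)\,dx-\mathcal D\to0$ in probability as $\ell\to0$.
\end{proposition}

\begin{proof}
Take $a=\delta/2$, $N=\lceil5/\delta\rceil$ and $\kappa=\kappa'=\kappa_0$. The proof of Corollary \ref{cor:unif} applies equally to \eqref{eq:r4}, and we enlarge $X$ to cover both bounds. We work on the event $X\le\ell^{-\kappa_0}$, whose probability tends to one uniformly in $\eps$. We write $\lessapprox$ for inequalities up to a factor $\ell^{-O(\kappa_0)}$.

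Put $s_0=\ell^\vartheta$, so that $\ell^\delta\le s_0^4$. Let $\gamma=2-2\delta$ if $\delta<\frac12$, and $\gamma=2$ otherwise. Then $\gamma>1$ and $\gamma\ge2\delta$, and \eqref{eq:Wbound} gives
\[
r_j^{2\delta}W_{j,z}\lessapprox s_0^\gamma\,(r_j/r_{j_0})^{2\delta},\qquad j\ge j_0 .
\]
For small $\kappa_0$ and $\ell$, it follows from \eqref{eq:unif} that $h=\theta$ is $(I,j_0,b)$-admissible with $b=s_0^{1/2}$. Here we used $N\ge5$ and $T\asymp s_0^{-2}r_{j_0}^2$. Moreover, for $z\in I_{j_0}$ and $[\psi]_{j_0,z}\le1$,
\begin{align*}
|F_{j_0}[h_{j_0}+\psi]|_{j_0,z}&\lessapprox\ell^\delta+s_0^\gamma,\\
|F_{j_0}[h_{j_0}+\psi]-\Res_{j_0}[\theta]|_{j_0,z}&\lessapprox\ell^\delta+s_0^{2\gamma}.
\end{align*}
In the second line, $\ell^\delta$ accounts for the orders $n=1$ and $n=3$, and for $n=2$ by \eqref{eq:r4}. The term $s_0^{2\gamma}$ accounts for $n\ge4$. Since $\gamma>1$, the left sides are $o(s_0)$ and $o(s_0^2)$ when $\kappa_0$ is small.

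The first bound gives \eqref{eq:top}. Lemma \ref{lem:boot} and the second bound then give $|f-\chi_{j_0}\Res_{j_0}[\theta]|_{j_0,1}\to0$. Since
\[
\fint w_\eps(T,x)\,dx=\int_0^Te^{-m^2(T-t)}\fint f\,dx\,dt,
\]
it follows from \eqref{eq:n1} with $i=0$ that $\fint w_\eps(T)\,dx-\mathcal D_\eps\to0$ in probability, uniformly in $\eps$. Let $\eps\to0$ by Theorem \ref{thm:gwp}, and note that $\fint u_0\,dx=0$ and $\fint Z(T)\,dx\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ill}}
From now on all kernels are their limits as $\eps\to0$. By \eqref{eq:Jl}, $\Jc_j(y)=\lambda_0^2\exp(\beta^2\Gamma_{\ge0}(y)+O(|y|/r_j))$. Lemma \ref{lem:frd}(4) then shows that
\begin{equation}\label{eq:klim}
r^{6-2\delta}(G_{\ge j}\Jc_j)(r^2y_0,r\bar y)\longrightarrow\mathsf k(y)\qquad\text{as }r/r_j\to0,\quad y\neq0 .
\end{equation}
The kernel $\mathsf k$ is positive for $y_0>0$, zero for $y_0\le0$, radial in $\bar y$, and parabolically homogeneous of degree $2\delta-6$. It inherits the bounds \eqref{eq:kernel}.

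For smooth mean-zero $g$ on $\T^2$, define
\[
\mathcal I(g)=\fint|\nabla g|^{-2\delta}\Delta g\,\mathbf 1_{\nabla g\ne0}\,dx,\qquad\mathcal A(g)=\int_0^\infty\mathcal I(e^{t\Delta/2}g)\,dt .
\]
The next lemma treats the endpoint by adding lacunary contributions, in the spirit of \cite{BP}.

\begin{lemma}\label{lem:profile}
Let $\delta<\frac12$ and $\|g\|_*=\sup_{t>0}t^{-\eta_1/2}\|e^{t\Delta/2}g\|_{L^\infty}$. There are mean-zero trigonometric polynomials $g$ with $\|g\|_*$ arbitrarily small, $|\mathcal A(g)|$ arbitrarily large, and $|\nabla e^{t\Delta/2}g|^{-1}\in L^1_{\rm loc}([0,\infty)\times\T^2)$.
\end{lemma}

\begin{proof}
Let $U$ be a square of side $2\pi$. By Lemma \ref{lem:glaeser} below,
\[
\int_U|\nabla g|^{-\alpha}|\nabla^2g|\,\mathbf 1_{\nabla g\ne0}\,dx\lesssim\|g\|_{C^K(U)}^{1-\alpha}
\]
for $\alpha<1$ and large $K$. Taking $\alpha=2\delta$ shows that $\mathcal I$ and $\mathcal A$ are well defined. Taking $\alpha>2\delta$ shows that the region $|\nabla g|\le\iota$ contributes $O(\iota^{\alpha-2\delta})$. Hence $\int_U|\nabla g|^{-2\delta}\Delta g$ is uniformly continuous on bounded subsets of $C^K(U)$, and $\mathcal A$ is continuous on $C^K$.

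Suppose $\mathcal A$ vanished on all mean-zero trigonometric polynomials. Differentiating along the heat flow would give $\mathcal I=0$ on them, and so on all smooth functions. But away from critical points, the first variation of $\mathcal I$ is a constant multiple of
\[
\sum_{i,j}(\partial_i\partial_j\mathsf a)(\nabla g)\big((\nabla^2g)^2-\Delta g\,\nabla^2g\big)_{ij}=-4\delta^2|\nabla g|^{-2\delta-2}\det\nabla^2g,\qquad\mathsf a(\mathsf p)=|\mathsf p|^{-2\delta},
\]
by the Cayley--Hamilton identity. This does not vanish identically for $g=\cos x_1+\cos x_2$. So $\mathcal A(g_1)\ne0$ for some mean-zero trigonometric polynomial $g_1$.

For another such polynomial $g$, let $g^{(n)}=g+n^{-\eta_1}g_1(n\,\cdot)$. We claim that, as $n\to\infty$,
\[
\|g^{(n)}\|_*\to\max(\|g\|_*,\|g_1\|_*),\qquad\mathcal A(g^{(n)})\to\mathcal A(g)+\mathcal A(g_1).
\]
The first limit holds because the two summands contribute on separated time scales. For the second, split the time integral at $n^{-2}\log^2n$. After that time the second summand is $O(n^{-1}e^{-t/2})$ in $C^K$, so this part tends to $\mathcal A(g)$. Before that time, rescale space by $n$, time by $n^2$ and amplitude by $n^{\eta_1}$. This leaves the integral unchanged, since $-\eta_1(1-2\delta)=2\delta$. On each period cell the function becomes $e^{t\Delta/2}g_1+O(n^{\eta_1})$. The integrand converges to $\mathcal I(e^{t\Delta/2}g_1)$ and is $O((e^{-t/2}+n^{\eta_1})^{1-2\delta})$ for $t\le\log^2n$. So this part tends to $\mathcal A(g_1)$.

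Repeating the construction makes $|\mathcal A|$ arbitrarily large while $\|\cdot\|_*\le2\|g_1\|_*$. As $\mathcal A$ is homogeneous of degree $1-2\delta$, we can then also make $\|\cdot\|_*$ small. Finally, add $\sum_{i=1}^2(a_i\cos x_i+a_i'\sin x_i)$. The integral of $|\nabla e^{t\Delta/2}g(x)|^{-1}$ over $(a,a')$ in the unit ball is locally bounded in $(t,x)$. By Fubini's theorem, almost every small perturbation has the required integrability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
\emph{Case 1: $\eta_c=\eta_1$.} Then $\delta<\frac12$, and it suffices to treat $\eta=\eta_1$. Take $g$ from Lemma \ref{lem:profile}, and put $\Theta=e^{t\Delta/2}g$. Let $A\in[\ell^{\eta_1},2\ell^{\eta_1})$ be dyadic, and let $u_0=Ag(\cdot/\ell)$. Then
\[
\|u_0\|_{\Cs^{\eta_1}}\lesssim\|g\|_*,\qquad1\le\Lambda_1\le2,\qquad\Lambda_2\lesssim1 .
\]
So Proposition \ref{prop:reduce} applies with $\vartheta=\delta/4$.

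Index the scales by the dyadic numbers $\varsigma=r_lA/\ell$, and note that $r_{j_0}A/\ell\to\infty$. At the point $(\ell^2t,\ell x)$ with $t\le\tau$, \eqref{eq:r1} gives
\[
\ell^2\Lambda_1^{-1}|\Res_{j_0,l}[\theta]|\lesssim\varsigma^{2\delta}\big(1+\varsigma|\nabla\Theta(t,x)|\big)^{-1}.
\]
The sum over $\varsigma$ is $O(|\nabla\Theta|^{-2\delta})$, which is integrable. For fixed $\varsigma$, rescale $y$ by $\ell/A$ in \eqref{eq:q}. By \eqref{eq:klim} and Taylor's formula, $\ell^2\Lambda_1^{-1}\Res_{j_0,l}[\theta]$ converges to
\[
-\frac{\beta^2}2\int\mathsf k(y)(\Upsilon_\varsigma-\Upsilon_{\varsigma/2})(y)\cos(\beta\nabla\Theta\cdot\bar y)\Big(y_0\,\partial_t\Theta-\tfrac12\nabla^2\Theta(\bar y,\bar y)\Big)dy .
\]
The term with $\nabla^2\Theta$ has zero integral in $x$, because
\[
\beta\cos(\beta\nabla\Theta\cdot\bar y)\,\nabla^2\Theta(\bar y,\bar y)=\bar y\cdot\nabla_x\sin(\beta\nabla\Theta\cdot\bar y).
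\]
By homogeneity, $\int y_0\mathsf k(y)\,dy_0$ is a positive multiple of $|\bar y|^{2\delta-2}$. Its Fourier transform on $\R^2$ is a positive multiple of $|\mathsf p|^{-2\delta}$. Summing over $\varsigma$ and using $\partial_t\Theta=\frac12\Delta\Theta$, we obtain by dominated convergence
\[
\Lambda_1^{-1}\mathcal D\longrightarrow-c_*\int_0^\tau\mathcal I(\Theta(t))\,dt,
\]
with $c_*>0$ independent of $g$ and $\tau$. Now choose $g$ with $\|g\|_*$ small and $|\mathcal A(g)|$ large, then $\tau$ large, and then $\ell$ small. This produces the required sequence.

\emph{Case 2: $m>0$ and $\eta<\eta_c=\eta_2$, with $\eta_2>\eta_1$.} Choose $\vartheta\le\delta/4$ such that $\Lambda_1\le\ell^{3\vartheta}$ when $A=\ell^{\eta_2}$. Now take $A=\ell^{\eta'}$ with $\eta'\in(\eta,\eta_2)$ so close to $\eta_2$ that $\Lambda_1\le\ell^{2\vartheta}$ and $\Lambda_2\le\ell^{-\kappa_0}$, where $\kappa_0$ corresponds to $C_0=-\eta$. Note that $\Lambda_2\to\infty$.

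Let $g$ be the $2\pi$-periodic function equal to $2$ on $[0,2\pi/3)$ and to $-1$ on $[2\pi/3,2\pi)$. Let $\ell'\asymp\ell^{1-\kappa_1}$ be dyadic, and put
\[
u_0=A\,e^{\ell^2\Delta/2}\big[g(x_1/\ell')\big].
\]
These data have mean zero and satisfy \eqref{eq:data}. Also $\|u_0\|_{\Cs^\eta}\lesssim A(\ell')^{-\eta}\to0$ if $\kappa_1>0$ is small.

Using a smooth partition of unity, split $\mathcal D$ into the part within distance $2\sqrt{\ell\ell'}$ of the jumps and the part at distance at least $\sqrt{\ell\ell'}$ from them. The first region has measure $O(\ell^{\kappa_1/2})$. We use \eqref{eq:r2} and \eqref{eq:Wbound}, now with $C_0\kappa<\kappa_1/2$. The contribution of this region is
\[
\lesssim\ell^{\kappa_1/2}\,Tr_{j_0}^{-2}\sup_{z\in I_{j_0}}|\Res_{j_0}[\theta]|_{j_0,z}\lesssim\ell^{\kappa_1/2-C_0\kappa}(1+\Lambda_2)=o(\Lambda_2).
\]

Near the second region, $\theta$ agrees with $Ae^{-m^2t}g(x_1/\ell')$ up to any power of $\ell$, with all derivatives. By \eqref{eq:r3} we may replace $\theta$ by this function. Rescale $y$ by $A^{-1/2}$, which is $o(r_{j_0})$ since $A^{-1/2}\le\ell^{1+\delta}$. Using \eqref{eq:klim} and the integrable majorant $|y|^{2\delta-6}\min(1,|y_0|)$, we get
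\[
A^{\delta-1}\Res_{j_0}[\theta]\longrightarrow\frac\beta2\int\mathsf k(y)\sin(\beta m^2gy_0)\,dy=c_*'\operatorname{sgn}(g)|g|^{1-\delta},
\]
uniformly on each plateau. Here $c_*'>0$, because $\int\mathsf k\,d\bar y$ is a positive multiple of $y_0^{\delta-2}$ and $\int_0^\infty s^{\delta-2}\sin s\,ds>0$. Therefore
\[
\Lambda_2^{-1}\mathcal D\longrightarrow\tfrac13c_*'\tau\,(2^{1-\delta}-2)\ne0,
\]
and Proposition \ref{prop:reduce} completes the proof.
\end{proof}

\appendix

\section{Finite-range decomposition of the noise}\label{app:frd}

We adapt the infinite products of \cite{BGM} to the parabolic setting.

\begin{proof}[Proof of Lemma \ref{lem:frd}]
Let $D=i\varpi+|\mathsf p|^2/2+m^2$ be the symbol of $\Lc$. The distribution $\Lc G_{\ge j}$ is the Dirac mass minus a smooth bump at scale $r_j$. Hence $y_j:=|D\widehat G_{\ge j}|^2$ satisfies, for some $Y\ge2$ and every $M$,
\[
0\le y_j\le Y,\qquad y_j\lesssim r_j^4|D|^2,\qquad|1-y_j|\lesssim_M(1+r_j^2|D|)^{-M}.
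\]
For a large integer $M_0$, the polynomial $\mathsf P(y)=(1-y)^2(1-y/Y)^{M_0}$ maps $[0,Y]$ into $[0,1]$. Put $\Pi_j=\prod_{l\ge j}\mathsf P(y_l)$. Then
\begin{equation}\label{eq:Pi}
0\le\Pi_j\le\Pi_{j+1}\le1,\qquad1-\Pi_j\lesssim r_j^4|D|^2,\qquad\Pi_j\lesssim_M(1+r_j^2|D|)^{-M}.
\end{equation}
The function
\[
\frac{\Pi_{j+1}-\Pi_j}{|D|^2}=|\widehat G_{\ge j}|^2\,\frac{1-\mathsf P(y_j)}{y_j}\,\Pi_{j+1}
\]
is nonnegative and $\lesssim_M r_j^4(1+r_j^2|D|)^{-M}$. It is the Fourier transform of a function supported in $B(0,Cr_j)$, because each $y_l$ is the Fourier transform of a distribution supported in $B(0,2r_l)$ and $\sum_{l\ge j}r_l=2r_j$.

Let $\Phi_j^\circ$ be independent stationary Gaussian fields on $\R\times\T^2$ with these spectral densities, restricted to $\mathsf p\in\Z^2$. Let $\zeta^\flat$ be independent of them, with spectral density $\Pi_0$. Then $\zeta:=\zeta^\flat+\sum_j\Lc\Phi_j^\circ$ is a white noise. With $r_{j_\eps}\in[\eps,2\eps)$, define
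\[
\Phi_j=\rho_\eps*\Phi_j^\circ\quad(j<j_\eps),\qquad\Phi_{j_\eps}=\rho_\eps*\Phi^\circ_{\ge j_\eps},\qquad\Phi_j=0\quad(j>j_\eps).
\]
Part (1) follows from Poisson summation, \eqref{eq:Pi}, and the rapid decay of $\widehat\rho$.

Write $\int$ for $(2\pi)^{-3}\sum_{\mathsf p}\int d\varpi$. For $i\le j\le j_\eps$, \eqref{eq:Pi} and $|\widehat\rho_\eps|^2=1+O(\eps^2|D|)$ give
\[
\Gamma_{[i,j)}(0)=\int|\widehat\rho_\eps|^2\frac{\Pi_j-\Pi_i}{|D|^2}=\int_{r_i^{-2}\le|D|<r_j^{-2}}\frac1{|D|^2}+O(1)=\frac1{2\pi}\log\frac{r_i}{r_j}+O(1).
\]
The upper bound therefore holds for all $i\le j$, which is the second claim of (2). Next,
\[
\log\lambda_0=\frac{\beta^2}2\int|\widehat\rho_\eps|^2\Big(|\widehat{\mathsf K}|^2-\frac{1-\Pi_0}{|D|^2}\Big).
\]
The bracket is bounded and decays rapidly. So $\log\lambda_0$ is bounded and converges as $\eps\to0$.

For (3), write
\[
Z_j=\Phi_{[0,j)}-P_t\Phi_{\ge0}(0)+\int_0^tP_{t-s}(\rho_\eps*\zeta^\flat)(s)\,ds .
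\]
The first term is covered by (1). The spatial spectral density of $\Phi_{\ge0}(0)$ is $O(\langle\mathsf p\rangle^{-2})$. So for $k\neq0$, the $k$-th derivative of the second term has variance
\[
\lesssim\sum_{\mathsf p}\langle\mathsf p\rangle^{2|k|-2}e^{-t|\mathsf p|^2}\lesssim1+t^{-|k|}.
\]
The derivatives of nonzero order of the third term have bounded variance, since $\Pi_0$ decays rapidly.

The convergence statements in (4) follow from dominated convergence in these formulas, Sobolev embedding, and the finite range of the covariances. The limit of $\Gamma_{\ge0}$ has spectral density $(1-\Pi_0)|D|^{-2}$. This differs by an integrable function from $(\varpi^2+(1+|\mathsf p|^2/2)^2)^{-1}$, which is the Fourier transform of the kernel displayed in (4).
\end{proof}

\section{Estimates for the weights}\label{app:weights}

The following inequality goes back to \cite{CJS}; sharper versions are in \cite{GG}. We include a short proof of the form we need.

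\begin{lemma}\label{lem:glaeser}
Let $0\le\alpha<1$, let $n>1/(1-\alpha)$ be an integer, and let $g$ be a smooth real function on a fixed compact interval. Then
\[
\int|g'||g|^{-\alpha}\mathbf 1_{g\ne0}\lesssim\|g\|_{C^n}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{C^n}=1$, and let $0<\iota\le1$. Divide the interval into $O(\iota^{-1/n})$ pieces of length at most $\iota^{1/n}$. On each piece, a Taylor polynomial $q$ of degree $n-1$ satisfies $|g-q|\le\iota$ and $\int|g'-q'|\le\iota$. Since $q$ has at most $n$ intervals of monotonicity, $\int_{|q|\le2\iota}|q'|\le4n\iota$. Hence $\int_{|g|\le\iota}|g'|\lesssim\iota^{1-1/n}$. Multiply by $\iota^{-\alpha}$ and sum over dyadic $\iota$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Rescale so that $r_i=1$ and $r_j=s$. Unprimed weights refer to $(i,z)$ and primed weights to $(j,z')$. The left sides increase with $K$, so we may assume that the parameter of the primed weights satisfies $K(1-2\nu)\ge2$. Clearly $H'\le s^2H$, $E'\le s^2E$ and $E'\lesssim H'$. All of \eqref{eq:w1} except the bound on $\omega'$ is then immediate. The integrand in \eqref{eq:w2} is at most a constant times
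\begin{equation}\label{eq:two}
H'(1+V')^{-2\nu}+\mathbf 1_{E'\ge1}(E')^{1-\mu}(\omega')^{2\nu}.
\end{equation}

\emph{Case 1: $|\nabla\theta(z)|\ge C_2(1+H)$, with $C_2$ large.} Then $|\nabla\theta(z')|\ge\frac12|\nabla\theta(z)|$, so $1+V'\gtrsim s(1+V)$. This gives $\omega'\lesssim s^{-1}\omega$. It also gives
\[
H'(1+V')^{-2\nu}\lesssim s^{2-2\nu}(1+H)^{1-2\nu}\omega^{2\nu}.
\]
If $E'\ge1$, then $1\lesssim H'$, and so $\omega'\lesssim s\omega$. The second term of \eqref{eq:two} is then $\lesssim s^{2-2\mu}E^{1-\mu}\omega^{2\nu}$. As $\nu\le\mu$, \eqref{eq:w2} follows.

\emph{Case 2: $|\nabla\theta(z)|<C_2(1+H)$.} Then $\omega\gtrsim1$, so only the first term of \eqref{eq:two} needs an argument. All derivatives of $\theta$ of nonzero order that occur below are $O(1+H)$. Put $\mathsf h_k=s^{|k|}|\partial^k\theta(z')|$. By Taylor's formula,
\[
H'\lesssim\sum_{2\le|k|\le K}\mathsf h_k+s^K(1+H).
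\]
Where the last term dominates, $H'(1+V')^{-2\nu}\le(H')^{1-2\nu}\lesssim s^2(1+H)^{1-2\nu}$. It remains to average $\mathsf h_k(1+V')^{-2\nu}$ for each $k$.

If $k\ne(1,0,0)$, write $\partial^k=\partial_l\partial^{k'}$ with $|k'|\ge1$, where $\partial_l$ is a space or time derivative. Put $g=\partial^{k'}\theta$. Then $V'\ge s^{|k'|}|g(z')|$, and $\partial_lg=0$ almost everywhere on $\{g=0\}$. Applying Lemma \ref{lem:glaeser} along lines in direction $l$ gives
\[
\fint\mathsf h_k(1+V')^{-2\nu}\,dz'\lesssim s^{|k|-2\nu|k'|}(1+H)^{1-2\nu}\le s^{2-2\nu}(1+H)^{1-2\nu}.
\]
Finally, $\mathsf h_{(1,0,0)}\le\mathsf h_{(0,2,0)}+\mathsf h_{(0,0,2)}+E'$. Since $E'\lesssim V'$ and $\mu\le2\nu$,
\[
E'(1+V')^{-2\nu}\lesssim(E')^{1-\mu}\le s^{2-2\mu}E^{1-\mu}.
\]
This proves \eqref{eq:w2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008).

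\bibitem{BC} B. Bringmann and S. Cao, Global well-posedness of the dynamical sine-Gordon model up to $6\pi$, arXiv:2410.15493.

\bibitem{BGM} D. C. Brydges, G. Guadagni and P. K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004).

\bibitem{CFW} A. Chandra, G. de Lima Feltes and H. Weber, A priori bounds for 2-d generalised parabolic Anderson model, arXiv:2402.05544.

\bibitem{CHS} A. Chandra, M. Hairer and H. Shen, The dynamical sine-Gordon model in the full subcritical regime, arXiv:1808.02594.

\bibitem{CJS} F. Colombini, E. Jannelli and S. Spagnolo, Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time, \emph{Ann. Scuola Norm. Sup. Pisa} 10 (1983).

\bibitem{DH} J. Dimock and T. R. Hurd, Sine-Gordon revisited, \emph{Ann. Henri Poincar\'e} 1 (2000).

\bibitem{Duch} P. Duch, Flow equation approach to singular stochastic PDEs, arXiv:2109.11380.

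\bibitem{ES} S. Esquivel and F. Schwarzfischer, A priori bounds for the generalized parabolic Anderson model in the full subcritical regime, arXiv:2608.22911.

\bibitem{GG} M. Ghisi and M. Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013), 1001--1021.

\bibitem{GIP} M. Gubinelli, P. Imkeller and N. Perkowski, Paracontrolled distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015).

\bibitem{GM} M. Gubinelli and S.-J. Meyer, The FBSDE approach to sine-Gordon up to $6\pi$, arXiv:2401.13648.

\bibitem{H} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014).

\bibitem{HS} M. Hairer and H. Shen, The dynamical sine-Gordon model, \emph{Comm. Math. Phys.} 341 (2016).

\bibitem{Kup} A. Kupiainen, Renormalization group and stochastic PDEs, \emph{Ann. Henri Poincar\'e} 17 (2016).

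\bibitem{Meyer} S.-J. Meyer, An FBSDE construction of the sine-Gordon EQFT for $\beta^2<\frac67\,8\pi$ and perturbative renormalization in the full subcritical regime, arXiv:2607.20632.

\bibitem{MW} J.-C. Mourrat and H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, \emph{Comm. Math. Phys.} 356 (2017).

\end{thebibliography}

\end{document}
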